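\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,fullpage,mathtools,amssymb,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\pcf}{\chi_{\rm pcf}}
\newcommand{\bsig}{{\bm{\sigma}}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\var}{var}

\title{Minimum degree thresholds for\\ proper $h$-conflict-free $(\Delta+1)$-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring is $h$-conflict-free when each vertex $v$ sees at least $\min\{h,\deg(v)\}$ colours exactly once. Chuet, Dai, Ouyang and Pirot conjectured that $\Delta+\cO(h)$ colours suffice for graphs of maximum degree $\Delta$, provided that $h\ge c_1\log\Delta$ and that the minimum degree $\delta$ is at least a large multiple of $h$. We prove that $\Delta+1$ colours suffice whenever $\delta\ge C_0h$, with no lower bound on $h$. For large $\Delta$, we also locate the least minimum degree that guarantees such a $(\Delta+1)$-colouring. It is exactly $h+2$ when $2\le h\le\Delta^{1/3-o(1)}$. For each fixed $j\ge2$, it is exactly $h+2j$ when $\Delta^{\frac{j-1}{2j-1}+o(1)}\le h\le\Delta^{\frac{j}{2j+1}-o(1)}$. It is $(1+o(1))h$ whenever $1\ll h\ll\Delta$. All the upper bounds hold for list colouring. Our main tool is a version of the Local Lemma for proper colourings that requires no colour beyond the first $\Delta+1$.
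\end{abstract}

\maketitle

\section{Introduction}

Consider a colouring, possibly partial, of the vertices of a graph $G$. A colour is \emph{solitary} for a vertex $v$ if exactly one neighbour of $v$ has that colour, and this neighbour is then a \emph{witness} of $v$. Given an integer $h\ge1$, a proper colouring of $G$ is \emph{$h$-conflict-free} if each vertex $v$ has at least $\min\{h,\deg(v)\}$ witnesses. We write $\pcf^h(G)$ for the least number of colours in such a colouring. The case $h=1$ goes back to Fabrici \emph{et al.}~\cite{FLRS}, and the general notion to Cho \emph{et al.}~\cite{CCKP}.

For graphs of maximum degree $\Delta$, no general bound can be smaller than $\Delta+1$, because of the complete graph. Caro, Petru\v{s}evski and \v{S}krekovski~\cite{CPS} conjectured this bound for $h=1$ and connected graphs with $\Delta\ge3$. After work of Cranston and Liu~\cite{CL} and of Liu and Reed~\cite{LR1} on that case, Chuet, Dai, Ouyang and Pirot~\cite{CDOP} proved that $\pcf^h(G)\le h\Delta+\cO(h\log\Delta)$. The factor $h$ is needed in general, since Dai, Ouyang and Pirot~\cite{DOP} constructed graphs of minimum degree $h+1$ that require $h\Delta+1$ colours.

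That construction exploits the fact that a neighbourhood of size $h+1$ has to be rainbow. So one is led to ask how large the minimum degree must be for the number of colours to come back down to about $\Delta$. Two general answers are known.

\begin{thm}[Kamyczura, Przyby\l o~\cite{KP}; Chuet, Dai, Ouyang, Pirot~\cite{CDOP}]\label{thm:known}
Suppose that $G$ has sufficiently large maximum degree $\Delta$ and minimum degree $\delta$, and that $h\ge20\log\Delta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\delta\ge75h$, then $\pcf^h(G)<\Delta+30h\Delta/\delta$.
\item If $\delta\ge100h$, then $\pcf^h(G)\le\Delta+\cO(\sqrt{h\Delta})$.
\end{enumerate}
\end{thm}

Liu and Reed~\cite{LR2} reached $\Delta+1$ for nearly regular graphs, namely when $\Delta$ is large and $\delta\ge\frac{8000}{8001}\Delta+h$. In the range of Theorem~\ref{thm:known}, an error term linear in $h$ has been conjectured.

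\begin{conj}[Chuet, Dai, Ouyang, Pirot~{\cite[Conjecture 11]{CDOP}}]\label{conj}
For suitable absolute constants $c_1,c_2>0$, the bound $\pcf^h(G)\le\Delta+\cO(h)$ holds whenever $G$ has maximum degree $\Delta$ and minimum degree $\delta$, and $c_1\log\Delta\le h\le c_2\delta$.
\end{conj}

We prove this conjecture, and we show that neither the error term nor the lower bound on $h$ is needed.

\begin{thm}\label{thm:linear}
There is an absolute constant $C_0$ such that, for every $h\ge1$, every graph $G$ of maximum degree $\Delta$ and minimum degree at least $C_0h$ satisfies
\[\pcf^h(G)\le\Delta+1.\]
\end{thm}

When $h=o(\Delta)$, a much smaller minimum degree is enough. Let $\delta_h(\Delta)$ be the least integer $\delta\ge h$ such that $\pcf^h(G)\le\Delta+1$ for every graph $G$ of maximum degree at most $\Delta$ and minimum degree at least $\delta$. We determine $\delta_h(\Delta)$ exactly when $h=\Delta^{a+o(1)}\ge 2$, for all $0\le a<1/2$ outside the sequence $\frac13,\frac25,\frac37,\dots$

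\begin{thm}\label{thm:threshold}
For every integer $j\ge2$ there is a constant $K$ such that the following holds for all sufficiently large $\Delta$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $2\le h\le\Delta^{1/3}/\log^K\Delta$, then $\delta_h(\Delta)=h+2$.
\item If $\Delta^{\frac{j-1}{2j-1}}\log\Delta\le h\le\Delta^{\frac{j}{2j+1}}/\log^K\Delta$, then $\delta_h(\Delta)=h+2j$.
\item If $2\le h\le\Delta/5$, then
\[h+\frac{h^2}{50\Delta}\le\delta_h(\Delta)\le h+\cO\left(\frac{h^2}{\Delta}\log\frac{\Delta}{h}+\log^3\Delta\right).\]
\end{enumerate}
In particular, $\delta_h(\Delta)=(1+o(1))h$ whenever $1\ll h\ll\Delta$.
\end{thm}

Thus, for fixed $h\ge2$, raising the minimum degree from $h+1$ to $h+2$ brings the number of colours required from at least $h\Delta+1$ down to $\Delta+1$.

All these upper bounds follow from a single statement, which makes no assumption on the minimum degree and applies to list colouring. If the neighbours of a vertex of degree $d$ were coloured independently at random with $\Delta+1$ colours, then the expected number of non-witnesses among them would be of order $d^2/\Delta$. We show that a proper colouring can do almost as well at all vertices at once.

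\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$, and for every integer $J\ge1$ there are constants $K$ and $\Delta_0$, with the following property. Let $\Delta\ge\Delta_0$, let $G$ have maximum degree at most $\Delta$, and let $L$ assign a list of $\Delta+1$ colours to each vertex. Then $G$ has a proper $L$-colouring in which every vertex, of degree $d\ge1$ say, has
\begin{enumerate}[label={\rm(\roman*)}]
\item at least $cd$ witnesses;
\item at least $d-C\left(\frac{d^2}{\Delta}\log\frac{e\Delta}{d}+\log^3\Delta\right)$ witnesses;
\item at least $d-2j$ witnesses, for every $j\in\{1,\dots,J\}$ such that $d^{2j+1}\le\Delta^j/\log^K\Delta$.
\end{enumerate}
\end{thm}

Note that by (i) every non-isolated vertex has a witness, so this colouring is in particular $1$-conflict-free.

Part (iii) rests on a general result, which may be useful for other colouring problems.

\begin{thm}\label{thm:patterns}
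Fix an integer $r\ge1$ and let $\Delta$ be sufficiently large. Let $G$ have maximum degree at most $\Delta$, and let $L$ assign a list of $\Delta+1$ colours to each vertex. Let $\cB$ be a family of partial $L$-colourings, where each $B\in\cB$ colours a set $\dom B$ of $|B|\in\{1,\dots,r\}$ vertices. If
\[\sum_{B\in\cB\,:\,y\in\dom B}\Delta^{1-|B|}\le\frac{\Delta+1-\deg(y)}{(\log\Delta)^{20r^2}}\qquad\text{for every }y\in V(G),\]
then $G$ has a proper $L$-colouring that extends no member of $\cB$.
\end{thm}

The condition is tight up to the polylogarithmic factor: take $K_{\Delta+1}$ with identical lists, and forbid the same colour at every vertex.

The counting arguments of Wanless and Wood~\cite{WW} and of Cranston and Liu~\cite{CL} handle constraints of this kind at the price of additional colours. Delcourt and Postle~\cite{DP} and Glock \emph{et al.}~\cite{GJKKL} avoid sparse families of configurations in almost perfect hypergraph matchings. With exactly $\Delta+1$ colours, the closest results that we know of are the frugal colourings of Molloy and Reed~\cite{MR}, the peaceful colourings of Liu and Reed~\cite{LR2}, and the spread distributions of Ashvinkumar and Kenney~\cite{AK}. These three rely on a decomposition of the graph into sparse and dense parts, which we do not need.

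\subsection{Notations and outline}
We write $[k]\coloneqq\{1,\dots,k\}$. Logarithms are natural, and
\[\ell\coloneqq\log\Delta.\]
We always assume that $\Delta$ is large in terms of the parameters declared to be fixed. Asymptotic notation refers to $\Delta\to\infty$, uniformly over all graphs, lists and vertices. A probability is \emph{negligible} if it is at most $\exp(-\ell^{3/2})$.

Section~\ref{sec:tools} contains the probabilistic lemmas. We prove Theorem~\ref{thm:patterns} in Section~\ref{sec:patterns}. In Section~\ref{sec:witnesses} we prove Theorem~\ref{thm:main}, and deduce Theorem~\ref{thm:linear} and the upper bounds in Theorem~\ref{thm:threshold}. The lower bounds are proved in Section~\ref{sec:discussion}.

\section{Probabilistic tools}\label{sec:tools}

For a binomial random variable $\mathrm{Bin}(n,p)$, we use Chernoff's bounds in the form
\[\pr{\mathrm{Bin}(n,p)\le np/2}\le e^{-np/8},\qquad \pr{\mathrm{Bin}(n,p)\ge a}\le e^{-a/6}\quad\text{for }a\ge2np.\]
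The first two lemmas are standard.

\begin{lemma}\label{lem:split}
Fix $m$, and let $q_1,\dots,q_m\ge0$ have sum $1$. Let $\mathcal G$ be a family of functions from a finite set $X$ to $[0,1]$. Suppose that each has support of size at most $\Delta$, and that each element of $X$ lies in at most $\Delta^3$ supports. Then $X$ has a partition $X_1,\dots,X_m$ such that
\[\Big|\sum_{y\in X_i}g(y)-q_i\sum_{y\in X}g(y)\Big|\le\Delta^{2/3}\qquad\text{for all }g\in\mathcal G\text{ and }i\in[m].\]
\end{lemma}

\begin{proof}
Put each element in $X_i$ with probability $q_i$, independently. By Hoeffding's inequality, the conclusion fails for a given $g$ with probability at most $2m\exp(-2\Delta^{1/3})$. Each support meets at most $\Delta^4$ others, so the symmetric Lov\'asz Local Lemma applies.
\end{proof}

We then say that $X$ is \emph{split in proportions $q_1,\dots,q_m$, evenly for $\mathcal G$}. In this context a set $Y$ stands for the indicator function of $Y\cap X$.

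\begin{lemma}\label{lem:tail}
Let $E_1,\dots,E_n$ be events and $p_1,\dots,p_n\ge0$ be reals such that $\pr{\bigcap_{i\in I}E_i}\le\prod_{i\in I}p_i$ for all $I\subseteq[n]$, and let $\mu\coloneqq\sum_ip_i$. The probability that more than $(1+2\ell^{-1/2})\mu+\ell^2$ of the events occur is negligible.
\end{lemma}

\begin{proof}
Let $\mathbf N$ be the number of events that occur, and let $u\coloneqq2\ell^{-1/2}\le1$. We have
\[\esp{(1+u)^{\mathbf N}}=\sum_{I\subseteq[n]}u^{|I|}\,\pr{\bigcap_{i\in I}E_i}\le e^{u\mu}.\]
Since $\log(1+u)\ge u/(1+u)$, Markov's inequality bounds the probability in question by $\exp(-\ell^2u/(1+u))\le\exp(-\ell^{3/2})$.
\end{proof}

Consider now a finite set of variables, each with finitely many possible values. A \emph{pattern} $\alpha$ assigns values to a set $\dom\alpha$ of variables, and we regard it as a set of (variable, value) pairs. Given non-negative weights $w$ on these pairs, let $w(\alpha)$ be the product of the weights of the pairs in $\alpha$.

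A random assignment $\bsig$ of all the variables is \emph{$w$-spread} if $\pr{\alpha\subseteq\bsig}\le w(\alpha)$ for every pattern $\alpha$. It is \emph{strongly $w$-spread} if this inequality still holds after conditioning on any event of positive probability determined by the variables outside $\dom\alpha$. If $\lambda$ is a function of the variables, then $\lambda w$ gives the pair $(x,a)$ the weight $\lambda(x)w(x,a)$. An event $E$ is a set of assignments, and comes with a set $\var(E)$ of variables that determines it.

The next lemma is proved by the usual induction for the lopsided Local Lemma. It builds in the fact, exploited by Haeupler, Saha and Srinivasan~\cite{HSS}, that conditioning on the absence of bad events increases other probabilities only slightly.

\begin{lemma}\label{lem:lll}
Let $\bsig$ be strongly $w$-spread, and let $\cE$ be a finite family of events. Let $u_E\in[0,1)$ for $E\in\cE$, and let $\lambda\ge1$ be a function such that
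\[\prod_{E\,:\,x\in\var(E)}(1-u_E)\ge\frac1{\lambda(x)}\qquad\text{for every variable }x.\]
Suppose that each $E\in\cE$ has probability at most $u_E$ under every $\lambda w$-spread random assignment. Then with positive probability $\bsig$ avoids all the events of $\cE$.
\end{lemma}

\begin{proof}
For $\cS\subseteq\cE$, let $\Omega_\cS$ be the event that $\bsig$ avoids all members of $\cS$. We show by induction on $|\cS|$ that $\pr{\Omega_\cS}>0$, and that $\bsig$ conditioned on $\Omega_\cS$ is $\lambda w$-spread. This is clear for $\cS=\emptyset$.

Let $\cS'\subseteq\cS$. Add the events of $\cS\setminus\cS'$ to $\cS'$ one at a time, applying the induction hypothesis before each addition. This gives
\[\pr{\Omega_\cS}\ge\pr{\Omega_{\cS'}}\prod_{E\in\cS\setminus\cS'}(1-u_E).\]
With $\cS'=\emptyset$ we get $\pr{\Omega_\cS}>0$. Given a pattern $\alpha$, let $\cS'$ consist instead of the events $E\in\cS$ with $\var(E)\cap\dom\alpha=\emptyset$. Then
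\[\pr{\alpha\subseteq\bsig\mid\Omega_\cS}\le\pr{\alpha\subseteq\bsig\mid\Omega_{\cS'}}\frac{\pr{\Omega_{\cS'}}}{\pr{\Omega_\cS}}\le w(\alpha)\prod_{x\in\dom\alpha}\lambda(x).\qedhere\]
\end{proof}

A \emph{polynomial of degree at most $r$} is a function $f(\sigma)=\sum_\alpha f_\alpha\mathbf 1[\alpha\subseteq\sigma]$, where $f_\alpha\ge0$ and $\alpha$ ranges over patterns of size at most $r$. We put
\[w(f)\coloneqq\sum_\alpha f_\alpha w(\alpha),\qquad w_x(f)\coloneqq\sum_{\alpha\,:\,x\in\dom\alpha}f_\alpha w(\alpha).\]
We shall need to keep many polynomials small at once, although they need not be concentrated. As in the work of Kim and Vu~\cite{KV}, the obstacles to concentration are the large partial derivatives. We forbid the patterns responsible for them, and treat what remains by a moment computation in the style of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}.

\begin{lemma}\label{lem:poly}
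Fix $r\ge1$. Let $\bsig$ be strongly $w$-spread, let $\beta(x)\in[1/\Delta,1]$ for each variable $x$, and put $\lambda\coloneqq1+\beta/\ell$. Let $\theta>0$, let $\cF$ be a finite family of polynomials of degree at most $r$, and let $\cE$ be a finite family of events. Suppose that
\begin{enumerate}[label={\rm(\alph*)}]
\item $w(f)\le\theta$ for every $f\in\cF$, and $\sum_{f\in\cF}w_x(f)\le\theta\beta(x)$ for every variable $x$;
\item each $E\in\cE$ has negligible probability under every $\lambda w$-spread random assignment;
\item each variable is involved in at most $\Delta^{r+5}$ members of $\cE\cup\cF$.
\end{enumerate}
Then with positive probability $\bsig$ avoids $\cE$ and satisfies $f(\bsig)\le\theta\ell^{2r+2}$ for all $f\in\cF$.
\end{lemma}

\begin{proof}
Let $\tau\coloneqq4^{r+1}\theta\ell$. Call a pattern $\kappa$ \emph{heavy} for $f$ if
\[\sum_{\alpha\supseteq\kappa}f_\alpha w(\alpha\setminus\kappa)>\tau.\]
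By (a), the empty pattern is not heavy. For every $f\in\cF$ and every $\kappa$ heavy for $f$, we introduce the bad event $E=\{\sigma:\kappa\subseteq\sigma\}$ with $u_E\coloneqq2^rw(\kappa)$. Since $\lambda\le2$, this number bounds the probability of $E$ under every $\lambda w$-spread assignment. A heavy pattern satisfies $w(\kappa)\le\tau^{-1}\sum_{\alpha\supseteq\kappa}f_\alpha w(\alpha)$, and each $\alpha$ has at most $2^r$ subsets. So the sum of $u_E$ over these events that involve a given variable $x$ is at most
\[\frac{4^r}{\tau}\sum_{f\in\cF}w_x(f)\le\frac{\beta(x)}{4\ell}.\]
In particular each $u_E$ is less than $1$.

Given $f\in\cF$, let $g$ be the sum of the terms of $f$ whose pattern contains no pattern heavy for $f$. If none of the above events occurs, then $f=g$. For any set $P$ of (variable, value) pairs, grouping the terms of $g$ according to $\alpha\cap P$ gives
\[\sum_\alpha g_\alpha w(\alpha\setminus P)\le(|P|+1)^r\tau.\]
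Let $k\coloneqq\lceil\ell^2\rceil$. Under any $\lambda w$-spread assignment, we therefore have
\[\esp{g^k}\le\sum_{\alpha_1,\dots,\alpha_k}\ \prod_{i=1}^k2^rg_{\alpha_i}\,w\big(\alpha_i\setminus(\alpha_1\cup\dots\cup\alpha_{i-1})\big)\le\big(2^r(rk+1)^r\tau\big)^k.\]
Here $2^r(rk+1)^r\tau=\cO(\theta\ell^{2r+1})$. By Markov's inequality, the event $g>\theta\ell^{2r+2}$ has probability at most $e^{-k}$, which is negligible.

We add these events, one for each $f$, and the events of $\cE$ to our list, all with $u_E\coloneqq\exp(-\ell^{3/2})$. By (c), they contribute at most $\beta(x)/(4\ell)$ to the sum at $x$. Hence
\[\prod_{E\,:\,x\in\var(E)}(1-u_E)\ge1-\frac{\beta(x)}{2\ell}\ge\frac1{\lambda(x)},\]
and Lemma~\ref{lem:lll} completes the proof.
\end{proof}

\section{Avoiding forbidden patterns with \texorpdfstring{$\Delta+1$}{Delta+1} colours}\label{sec:patterns}

\subsection{Overview of the proof}
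Like Bernshteyn~\cite{Ber} and the authors of~\cite{DOP,CDOP}, we apply the Local Lemma to a uniformly random proper colouring. This works well when every vertex has many choices, whatever the colours of the others. In~\cite{DOP,CDOP} these choices are supplied by additional colours. Here they are supplied by neighbours that are not yet coloured.

We distribute the vertices into levels of geometrically decreasing density, and colour one level at a time. A vertex of level $i$ has of order $2^{-i}\Delta$ choices, because of its neighbours of higher level. The last vertices may have a single choice, but they are rare: on average over the level of a vertex, the reciprocal of its number of choices is at most $\ell^3/\Delta$.

A forbidden pattern may meet several levels, so each round must leave the later rounds feasible. For this we attach to each vertex a \emph{load}, which measures the patterns that still threaten it. We choose the levels so that all loads start small, and we show that they barely increase in a round.

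\subsection{The proof}
We work in a setting that also covers the needs of Section~\ref{sec:witnesses}. Fix $r\ge1$. Let $H$ be a graph on a vertex set $V$, with lists $L(y)$ of size $\Delta+1$. The vertices are our variables and their lists are the sets of values, so patterns are partial $L$-colourings. Let $\cB$ be a family of non-empty patterns of size at most $r$, and let $t\colon V\to[1,\Delta+1]$ be a real-valued function such that
\begin{equation}\label{eq:sparse}
\sum_{B\in\cB(y)}\Delta^{1-|B|}\le t(y)\,\ell^{-20r^2}\qquad\text{for all }y\in V,
\end{equation}
where $\cB(y)\coloneqq\{B\in\cB:y\in\dom B\}$. This implies that $|\cB(y)|\le\Delta^r$.

Put $M\coloneqq\ell^{2r+5}$. Given a function $b\colon V\to[1,\infty)$ and a partial colouring, the \emph{load} of $y\in V$ is
\[\sum_{B}\ \prod_{\substack{z\in\dom B\\ z\text{ uncoloured}}}\frac{M}{b(z)},\]
where $B$ ranges over the members of $\cB(y)$ that agree with the partial colouring on their coloured vertices. Once all vertices are coloured, the load of $y$ is the number of members of $\cB(y)$ contained in the colouring. So our aim is to keep all loads below $1$.

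The first lemma provides the levels and the function $b$.

\begin{lemma}\label{lem:levels}
Fix $\zeta\in(0,1]$. Let $\zeta_i\coloneqq\zeta2^{-i}$ for $i\ge1$, and let $T$ be the largest integer such that $\zeta_T\Delta\ge\ell^2$. Let $\mathcal Y$ be a family of subsets of $V$ such that each vertex lies in at most $2\Delta$ of them. Then there are sets $Z_1,\dots,Z_T\subseteq Z_0\coloneqq V$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all $Y\in\mathcal Y$ and $i\in[T]$, we have $|Y\cap Z_i|\le2\zeta_i|Y|+\ell^2$. If $|Y|\ge\Delta/2$, then also $|Y\cap Z_i|\ge\zeta_i\Delta/4$.
\item Let the \emph{level} of $y$ be the largest $i$ such that $y\in Z_i$. For $y$ of level $i$, let $b(y)\coloneqq b_i(y)$, where
\[b_i(y)\coloneqq\max\{t(y),\zeta_{i+1}\Delta/4\}\quad\text{for }0\le i<T,\qquad b_T(y)\coloneqq t(y).\]
Then every vertex has load at most $1/3$ in the empty colouring.
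\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta_0\coloneqq1$. For $y\in V$ and $0\le i\le T$, let $\xi_{y,i}$ be independent Bernoulli variables of mean $\zeta_i$, and let $Z_i\coloneqq\{y:\xi_{y,i}=1\}$. We apply Lemma~\ref{lem:poly} to these variables. The weight of a value is its probability, and $\beta(\xi_{y,i})\coloneqq\zeta_i$.

Let $\cE$ consist of the failures of the inequalities in (i), and consider a $\lambda w$-spread assignment. By Lemma~\ref{lem:tail}, an upper bound fails with negligible probability. For a lower bound, we sum over the offending assignments of $(\xi_{y,i})_{y\in Y}$. The probability of failure is at most
\[(1+\zeta_i/\ell)^{|Y|}\,\pr{\mathrm{Bin}(|Y|,\zeta_i)\le\zeta_i|Y|/2}\le e^{-\zeta_i|Y|/10}\le e^{-\ell^2/20},\]
which is negligible too.

The load of $y$ in the empty colouring is at most the value of the polynomial
\[f_y\coloneqq\sum_{B\in\cB(y)}\ \prod_{z\in\dom B}\ \sum_{i=0}^T\frac{M\xi_{z,i}}{b_i(z)}.\]
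Since $T\le2\ell$ and $\zeta_T\Delta<2\ell^2$, every vertex $z$ satisfies
\[\sum_{i=0}^T\frac{\zeta_i}{b_i(z)}\le\frac{8/\zeta+8T+2\ell^2}{\Delta}\le\frac{\ell^3}{\Delta}.\]
Expand the products associated with the members of $\cB(z)$. By \eqref{eq:sparse}, the terms that involve $\xi_{z,i}$ have total expectation at most
\[\frac{M\zeta_i}{t(z)}\sum_{B\in\cB(z)}\left(\frac{M\ell^3}{\Delta}\right)^{|B|-1}\le\zeta_iM^r\ell^{3r-20r^2}.\]
Each $B$ contributes to at most $r$ polynomials, and $\sum_{i=0}^T\zeta_i\le2$. Hence condition (a) of Lemma~\ref{lem:poly} holds for $\cF\coloneqq\{f_y:y\in V\}$ with $\theta\coloneqq2rM^r\ell^{3r-20r^2}$. Condition (c) holds because $|\cB(z)|\le\Delta^r$. So some outcome satisfies (i) and has
\[f_y\le\theta\ell^{2r+2}=2r\,\ell^{10r+2-18r^2}\le1/3\qquad\text{for all }y\in V.\qedhere\]
\end{proof}

We now describe one \emph{round}. It starts from a proper partial $L$-colouring of $H$ and a set $X$ of uncoloured vertices, and it colours all of $X$. For an uncoloured vertex $y$, let $A(y)$ be its \emph{available list}, that is, the set of colours of $L(y)$ that do not appear on $N_H(y)$ at the start of the round. The \emph{slack} of $y\in X$ is
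\[s(y)\coloneqq|A(y)|-|N_H(y)\cap X|.\]
When all slacks are positive, we put $s_{\min}\coloneqq\min_{y\in X}s(y)$ and $\Lambda\coloneqq\max_{y\in X}|A(y)|/s(y)$.

For $Y\subseteq V$, the number of \emph{repeats} in $Y$ during the round is $|Y\cap X|$ minus the number of colours that appear on $Y$ for the first time in this round.

Write $n\lesssim\mu$ for $n\le(1+3\ell^{-1/2})\mu+\ell^2$. A \emph{test} is a requirement of one of the following three kinds. The sets $Y,Y'\subseteq V$ and the set $\Gamma$ of colours must be specified before the round.
\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} The number of vertices of $Y\cap X$ that receive a colour of $\Gamma$ is
\[\lesssim\sum_{y\in Y\cap X}|\Gamma\cap A(y)|/s(y).\]
\item\label{T2} The number of colours of $\Gamma$ that are given to two distinct vertices $y\in Y\cap X$ and $y'\in Y'\cap X$ is $\lesssim|\Gamma|\,|Y\cap X|\,|Y'\cap X|/s_{\min}^2$.
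\item\label{T3} The number of repeats in $Y$ is $\lesssim\Lambda\,n_Y|Y\cap X|/s_{\min}$, where $n_Y$ is the number of vertices of $Y$ that are coloured at the end of the round.
\end{enumerate}

\begin{lemma}\label{lem:round}
Suppose that $s(y)\ge b(y)$ for all $y\in X$, and that all loads are at most $\Phi$, where $\Phi>0$. Prescribe a finite family of tests such that each vertex lies in the sets $Y,Y'$ of at most $\Delta^3$ of them. Then the colouring has a proper extension to $X$ that passes these tests, and in which all loads are at most $(1+\ell^{-2})\Phi$.
\end{lemma}

\begin{proof}
Let $\bsig$ be a uniformly random proper extension to $X$, viewed as an assignment of the variables in $X$. Such an extension exists since all slacks are positive. Let $w(y,a)\coloneqq1/s(y)$ if $a\in A(y)$, and $w(y,a)\coloneqq0$ otherwise. Given $D\subseteq X$ and the colours on $X\setminus D$, colouring greedily shows that there are at least $\prod_{y\in D}s(y)$ proper ways to colour $D$, and they are equally likely. So $\bsig$ is strongly $w$-spread. We apply Lemma~\ref{lem:poly} with $\beta\equiv1$, so that $\lambda=1+1/\ell$.

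For $y\in V$, let $f_y$ be the contribution to the new load of $y$ of the patterns whose domain meets $X$. This is a polynomial of degree at most $r$ in $\bsig$. To pass from the old contribution of such a pattern to its contribution to $w(f_y)$, we replace at least one factor $M/b(z)$ by a weight $w(z,a)\le1/b(z)$. Hence
\[w(f_y)\le\Phi/M\quad\text{for }y\in V,\qquad\sum_{y\in V}w_x(f_y)\le r\Phi/M\quad\text{for }x\in X.\]
The second inequality uses the bound on the load of $x$, and the fact that each pattern contributes to at most $r$ polynomials. So condition (a) holds with $\theta\coloneqq r\Phi/M$.

Let $\cE$ consist of the failures of the tests. Condition (c) holds since $r\Delta^r+\Delta^3\le\Delta^{r+5}$. To check (b), consider any $\lambda w$-spread assignment. As $\lambda^2(1+2\ell^{-1/2})\le1+3\ell^{-1/2}$, it suffices to verify the hypothesis of Lemma~\ref{lem:tail} with the following values.

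For \ref{T1}, the events are indexed by $y\in Y\cap X$, and we take $p_y\coloneqq\lambda|\Gamma\cap A(y)|/s(y)$.

For \ref{T2}, the events are indexed by $a\in\Gamma$. Different colours require different vertices, so a union bound allows us to take $p_a\coloneqq\lambda^2|Y\cap X|\,|Y'\cap X|/s_{\min}^2$.

For \ref{T3}, order the $n_Y$ relevant vertices of $Y$ with those of $X$ last. The \emph{root} of $y\in Y\cap X$ is the first of these vertices that has the same colour as $y$. Let $E_y$ be the event that $y$ is not its own root. The number of repeats is the number of events $E_y$ that occur. If $E_y$ occurs for all $y\in I$, then no root lies in $I$. We take a union bound by going through the vertices $y\in I$ one at a time. There are at most $n_Y$ choices for the root of $y$. If the root lies in $X$ and its colour has not been specified yet, then summing over this colour contributes a factor at most $\lambda\Lambda$. The colour of $y$ is then determined, and contributes a factor at most $\lambda/s_{\min}$. As $\Lambda\ge1$, we may take $p_y\coloneqq\lambda^2\Lambda n_Y/s_{\min}$.

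Lemma~\ref{lem:poly} now gives a proper extension that passes the tests and has $f_y\le r\Phi\ell^{2r+2}/M\le\Phi/\ell^2$ for all $y$. The patterns whose domain is disjoint from $X$ contribute to the loads as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Take $H\coloneqq G$ and $t(y)\coloneqq\Delta+1-\deg(y)$. Apply Lemma~\ref{lem:levels} with $\zeta\coloneqq1$ to the family of all neighbourhoods. Colour the levels $0,1,\dots,T$ in this order with Lemma~\ref{lem:round}, using one round for each level and no tests.

The slack of $y$ is at least $t(y)$ plus the number of its neighbours of higher level. If $\deg(y)<\Delta/2$ or $y$ has level $T$, then $t(y)=b(y)$. Otherwise $y$ has some level $i<T$ and at least $\zeta_{i+1}\Delta/4$ neighbours in $Z_{i+1}$. In both cases $s(y)\ge b(y)$, as required. At the end, all loads are at most $\frac13(1+\ell^{-2})^{T+1}<1$, so the colouring contains no member of $\cB$.
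\end{proof}

\section{Finding many witnesses with \texorpdfstring{$\Delta+1$}{Delta+1} colours}\label{sec:witnesses}

\subsection{Overview of the proof}
Vertices of small degree are coloured last, as in~\cite{DOP,CDOP}. Each of them gives one unit of slack to its earlier neighbours, and this pays for the patterns that we forbid on its neighbourhood. Vertices of intermediate degree are handled by counting repeats.

The hard case is that of a vertex $v$ of degree close to $\Delta$. The first round gives $v$ linearly many solitary colours, but later rounds destroy them. When a fraction $\varepsilon$ of the vertices is uncoloured, the available lists may have size only $\varepsilon\Delta$. The direct estimate then shows that a fraction of about $\varepsilon$ of the solitary colours survives. This is just too weak, since the $\varepsilon\Delta$ uncoloured neighbours of $v$ could destroy all the survivors.

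To do better, we measure the rate at which the neighbours of $v$ try to use a given colour. We call this rate the \emph{pressure} of the colour, normalised so that the direct estimate corresponds to pressure $1$. We show that after two short rounds, linearly many solitary colours have pressure bounded away from $1$. These colours disappear at a strictly smaller exponential rate than the uncoloured neighbours. After boundedly many further rounds they outnumber those neighbours.

\subsection{The proof}
We prove Theorem~\ref{thm:main}. Define the absolute constants
\[p\coloneqq10^{-2},\qquad\rho\coloneqq1-p-p^2,\qquad\gamma\coloneqq10^{-8},\qquad q\coloneqq\gamma/4.\]
Choose an integer $m$ so large that
\begin{equation}\label{eq:m}
\frac{\gamma}{4000}\left(1-q+\frac{q\gamma}2\right)^m\ge5\zeta,\qquad\text{where }\zeta\coloneqq(1-q)^m.
\end{equation}
In particular $\zeta<\gamma$. Given $J$, let $r\coloneqq2J+2$ and $K\coloneqq20r^2+1$. We write $V\coloneqq V(G)$, and $N(v)$ and $\deg(v)$ always refer to $G$.

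\subsubsection*{Vertices of small degree}
Let $S$ be the set of vertices $v$ such that $\deg(v)^{2j+1}\le\Delta^j/\ell^K$ for some $j\in[J]$, and let $j(v)$ be the least such $j$. All vertices of $S$ have degree at most $\sqrt\Delta$. Every vertex $v$ of degree at most $\Delta^{1/4}$ lies in $S$ and has $j(v)=1$.

Let $H$ be obtained from $G$ by making the two neighbours of each vertex of degree $2$ adjacent; the same device is used in~\cite{CL}. For $y\notin S$, put
\[N^*(y)\coloneqq N_H(y)\setminus S,\qquad t(y)\coloneqq\Delta+1-|N^*(y)|.\]
For $y\in S$, put $t(y)\coloneqq\Delta/2$, and note that $|N_H(y)|\le2\sqrt\Delta$.

Each new edge at $y$ comes from a neighbour of $y$ of degree $2$, which lies in $S$. It follows that, for every $y\in V$, the number $t(y)$ exceeds the number of vertices of $N(y)\cap S$ of degree at least $3$. In particular $t(y)\ge1$, and all the sets $N^*(y)$ have size at most $\Delta$.

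For each $v\in S$ of degree $d\ge3$, with $j\coloneqq j(v)$, we put in $\cB$ all the $L$-colourings of $2j+1$ or $2j+2$ vertices of $N(v)$ in which no colour appears exactly once. For $y\in N(v)$ and $k\in\{2j+1,2j+2\}$, there are $\cO(d^{k-1}\Delta^{\lfloor k/2\rfloor})$ such patterns of size $k$ that involve $y$. In both cases $\lfloor k/2\rfloor+1-k=-j$. So the contribution of $v$ to the left-hand side of \eqref{eq:sparse} is
\[\cO(d^{2j+1}/\Delta^j)=\cO(\ell^{-K}),\]
which is at most $\ell^{-20r^2}$. Hence \eqref{eq:sparse} holds.

Apply Lemma~\ref{lem:levels}, with our value of $\zeta$, to the family of all sets $N(v)$ and $N^*(y)$. Let $W$ be the set of vertices of level $0$ outside $S$.

\subsubsection*{The procedure}
We colour $H$ in four steps. Every round uses Lemma~\ref{lem:round}, and includes test \ref{T3} with $Y=N(v)$ for all $v\in V$. Further tests are listed below. All partitions come from Lemma~\ref{lem:split}.

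\medskip\noindent\textbf{Step 1.}
Split $W$ into $X_1,X_2,R$ in proportions $p,p^2,\rho$, evenly for the sets $N(v)$, the sets $N^*(y)$, and the sets $N(v)\cap N^*(y)$ with $y\in N(v)\setminus S$.

Colour $X_1$. Let $A_1(y)$ be the available list of $y$ after this round, and let $U_1(v)$ be the set of solitary colours of $v$ at that time.

Colour $X_2$. For all $v\in V$ and $y\in N(v)\cap R$, we use test \ref{T1} with $(Y,\Gamma)$ equal to each of
\[\big(N^*(y),\,A_1(y)\setminus U_1(v)\big),\qquad\big(N(v),\,U_1(v)\setminus A_1(y)\big),\qquad\big(N(v)\cap N^*(y),\,U_1(v)\big),\]
and test \ref{T2} with $(Y,Y',\Gamma)=(N(v),N^*(y),U_1(v))$. Let $A_2(y)$ be the available list of $y$ after this round, and let $U_2(v)$ be the set of colours of $U_1(v)$ that are not used on $N(v)\cap X_2$.

All slacks in the first round, and all sizes $|A_1(y)|$ with $y\in R$, are at least $(1-p)\Delta-o(\Delta)$. All slacks in the second round, and all sizes $|A_2(y)|$ with $y\in R$, are at least $\rho\Delta-o(\Delta)$.

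\medskip\noindent\textbf{Step 2.}
Define the \emph{pressure} of a colour $a\in U_2(v)$ at $v$ by
\[\pi_v(a)\coloneqq\sum_{y\in N(v)\cap R\,:\,a\in A_2(y)}\frac1{|A_2(y)|},\]
and call $a$ \emph{light} for $v$ if $\pi_v(a)\le1-\gamma$. Let $g_{v,a}(y)\coloneqq\Delta/(2|A_2(y)|)$ for the vertices $y$ in this sum, and let $g_{v,a}$ vanish elsewhere.

Split $R$ into $R_1,\dots,R_{m+1}$, evenly for the sets $N(v)$ and $N^*(y)$ and for the functions $g_{v,a}$. The proportion of $R_i$ is $q(1-q)^{i-1}$ for $i\le m$, and that of $R_{m+1}$ is $\zeta$. Colour $R_1,\dots,R_{m+1}$ in this order. In each round and for each $v$, we use test \ref{T1} with $Y=N(v)$, where $\Gamma$ is the set of light colours of $v$ that are still solitary for $v$.

\medskip\noindent\textbf{Step 3.}
For $i=1,\dots,T$, colour in one round the vertices of level $i$ outside $S$.

\medskip\noindent\textbf{Step 4.}
Split $S$ into $S_1,\dots,S_{20}$ in equal proportions, evenly for the sets $N(v)$, and colour these parts in order. In each round and for each $v$, we use test \ref{T1} with $Y=N(v)$, where $\Gamma$ is the current set of solitary colours of $v$.

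\begin{claim}\label{claim:small}
The procedure can be carried out, and the resulting colouring satisfies Theorem~\ref{thm:main}(iii).
\end{claim}

\begin{proof}
In each splitting or round, a vertex is involved in $\cO(\Delta^2)$ functions or tests, which is within the bounds of Lemmas~\ref{lem:split} and~\ref{lem:round}.

The slack of a vertex $y\notin S$ is at least $t(y)$ plus the number of vertices of $N^*(y)$ of higher level. As in the proof of Theorem~\ref{thm:patterns}, this is at least $b(y)$. The slack of a vertex $y\in S$ is at least $\Delta-2\sqrt\Delta\ge\Delta/2=b(y)$. So Lemma~\ref{lem:round} applies in every round. There are $m+T+23\le\ell^2$ rounds, so the final loads are at most $e/3<1$, and the colouring contains no member of $\cB$.

Let $v\in S$ and $j\coloneqq j(v)$, and suppose that $v$ has more than $2j$ non-witnesses in its neighbourhood. They form colour classes of size at least $2$. We may repeatedly discard a vertex from a class of size at least $3$, or a whole class of size $2$, until $2j+1$ or $2j+2$ vertices remain. What remains is a member of $\cB$, a contradiction.
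\end{proof}

\begin{claim}\label{claim:medium}
The colouring satisfies Theorem~\ref{thm:main}(ii) for some absolute constant $C$.
\end{claim}

\begin{proof}
Let $v$ have degree $d\ge1$. A colour that appears $k\ge2$ times on $N(v)$ accounts for $k-1\ge k/2$ repeats. So the number of non-witnesses is at most twice the total number of repeats in $N(v)$. The implicit constants below are absolute.

Steps 1, 2 and 4 consist of $m+23$ rounds. In each of them $s_{\min}\ge\zeta\Delta/8$, and so $\Lambda=\cO(1)$. By \ref{T3}, these rounds produce $\cO(d^2/\Delta+\ell^2)$ repeats in total.

Consider round $i$ of Step 3. By Lemma~\ref{lem:levels}(i), it colours at most $2\zeta_id+\ell^2$ neighbours of $v$. Summing this bound shows that the rounds with $\zeta_i<d/\Delta$ or $i=T$ produce $\cO(d^2/\Delta+\ell^3)$ repeats in total.

There are at most $\log_2(\Delta/d)$ other rounds in Step 3. In such a round, $s_{\min}\ge\zeta_i\Delta/8$, and each set $N^*(y)$ contains at most $3\zeta_i\Delta$ of the vertices being coloured. Thus $\Lambda\le25$. Since $d\le\zeta_i\Delta$, test \ref{T3} bounds the number of repeats in this round by
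\[\cO\left(\frac{d\,(2\zeta_id+\ell^2)}{\zeta_i\Delta}+\ell^2\right)=\cO\left(\frac{d^2}{\Delta}+\ell^2\right).\]
Adding up these contributions proves the claim.
\end{proof}

It remains to prove (i). All neighbours of a vertex of degree $1$ or $2$ are witnesses, because the colouring is proper on $H$. By Claim~\ref{claim:small}, a vertex of degree $d$ with $3\le d\le\Delta^{1/4}$ has at least $d/3$ witnesses. By Claim~\ref{claim:medium}, there is an absolute constant $\eta>0$ such that a vertex of degree $d$ with $\Delta^{1/4}\le d\le\eta\Delta$ has at least $d/2$ witnesses.

So from now on we fix a vertex $v$ of degree $d\ge\eta\Delta$. Every term $o(\Delta)$ is then also $o(d)$. Write $U_1\coloneqq U_1(v)$, $U_2\coloneqq U_2(v)$ and $n\coloneqq|N(v)\cap W|$.

The first round colours $pn+o(\Delta)$ neighbours of $v$, and has $\Lambda\le1/(1-p)+o(1)$. By \ref{T3}, it produces at most $p^2n/(1-p)^2+o(\Delta)$ repeats in $N(v)$. Hence
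\begin{equation}\label{eq:first}
\text{all but at most $0.03pn+o(\Delta)$ vertices of $N(v)\cap X_1$ have their colour in $U_1$.}
\end{equation}
The second round colours $p^2n+o(\Delta)$ neighbours of $v$. It follows that
\begin{equation}\label{eq:sizes}
0.97pn-o(\Delta)\le|U_1|\le p\Delta+o(\Delta),\qquad|U_2|\ge0.96pn-o(\Delta).
\end{equation}

The next claim is the key point. It says that a neighbour of $v$ cannot both have an available list of the smallest possible size and have nearly all of $U_2$ in that list.

\begin{claim}\label{claim:gain}
If $n\ge0.9\Delta$, then $|A_2(y)\cup U_2|\ge(\rho+10\gamma)\Delta$ for every $y\in N(v)\cap R$.
\end{claim}

\begin{proof}
Call a colour \emph{lost} if it lies in $A_1(y)\cup U_1$ but not in $A_2(y)\cup U_2$. A lost colour is used on $(N(v)\cup N^*(y))\cap X_2$, so at most $2p^2\Delta+o(\Delta)$ colours are lost. Since $\rho=1-1.01p$, this proves the claim if $|A_1(y)\cup U_1|\ge(1-0.8p)\Delta$. We may therefore assume that
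\begin{equation}\label{eq:tight}
|A_1(y)\cup U_1|<(1-0.8p)\Delta.
\end{equation}
We have $|A_1(y)|\ge(1-p)\Delta-o(\Delta)$, and $|U_1|\ge0.87p\Delta$ by \eqref{eq:sizes}. So \eqref{eq:tight} gives
\begin{equation}\label{eq:diff}
|A_1(y)\setminus U_1|\le(1-1.67p)\Delta,\qquad|U_1\setminus A_1(y)|\le0.2p\Delta+o(\Delta).
\end{equation}
Moreover,
\begin{equation}\label{eq:codeg}
|N(v)\cap N^*(y)\cap W|<\Delta/4.
\end{equation}
Indeed, otherwise $X_1$ contains at least $p\Delta/4-o(\Delta)$ vertices of $N(v)\cap N^*(y)$. By \eqref{eq:first}, at least $0.22p\Delta-o(\Delta)$ of them have their colour in $U_1$. These colours are distinct and lie outside $A_1(y)$, which contradicts \eqref{eq:diff}.

We now count the lost colours with the tests of the second round, in which $s_{\min}\ge\rho\Delta-o(\Delta)$.
\begin{itemize}
\item A lost colour of $A_1(y)\setminus U_1$ is used on $N^*(y)\cap X_2$. By \ref{T1} and \eqref{eq:diff}, the number of such colours is at most
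\[p^2\Delta\cdot\frac{1-1.67p}{\rho}+o(\Delta)\le(p^2-0.66p^3)\Delta+o(\Delta).\]
\item A lost colour of $U_1\setminus A_1(y)$ is used on $N(v)\cap X_2$. By \ref{T1} and \eqref{eq:diff}, the number of such colours is at most $0.2p^3\Delta/\rho+o(\Delta)\le0.21p^3\Delta$.
\item A lost colour of $U_1\cap A_1(y)$ is used both on $N(v)\cap X_2$ and on $N^*(y)\cap X_2$, either by a common vertex or by two distinct vertices. By \ref{T1}, \ref{T2}, \eqref{eq:sizes} and \eqref{eq:codeg}, the number of such colours is at most
\[\frac{p^3\Delta}{4\rho}+\frac{p^5\Delta}{\rho^2}+o(\Delta)\le0.26p^3\Delta.\]
\end{itemize}
In total, at most $(p^2-0.19p^3)\Delta+o(\Delta)$ colours are lost. Since $|A_1(y)\cup U_1|\ge(1-p)\Delta-o(\Delta)$, we obtain
\[|A_2(y)\cup U_2|\ge(\rho+0.19p^3)\Delta-o(\Delta).\]
This suffices, as $10\gamma=0.1p^3$.
\end{proof}

\begin{claim}\label{claim:light}
At least $\gamma|U_2|$ colours are light for $v$.
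\end{claim}

\begin{proof}
Recall that $|N(v)\cap R|\le\rho n+o(\Delta)$, and that $|A_2(y)|\ge\rho\Delta-o(\Delta)$ for $y\in R$. If $n<0.9\Delta$, then every pressure is at most $0.9+o(1)$, so all colours of $U_2$ are light.

Suppose that $n\ge0.9\Delta$. We show that every $y\in N(v)\cap R$ satisfies
\begin{equation}\label{eq:ratio}
\frac{|A_2(y)\cap U_2|}{|A_2(y)|}\le(1-4\gamma)\frac{|U_2|}{\rho\Delta}.
\end{equation}
If $|A_2(y)|\ge(\rho+5\gamma)\Delta$, then it is enough to bound the numerator by $|U_2|$. Otherwise Claim~\ref{claim:gain} gives
\[|A_2(y)\cap U_2|=|A_2(y)|+|U_2|-|A_2(y)\cup U_2|\le|U_2|-5\gamma\Delta\le(1-5\gamma)|U_2|,\]
and \eqref{eq:ratio} follows again.

Summing \eqref{eq:ratio} over $y\in N(v)\cap R$ yields $\sum_{a\in U_2}\pi_v(a)\le(1-2\gamma)|U_2|$. So at most $\frac{1-2\gamma}{1-\gamma}|U_2|\le(1-\gamma)|U_2|$ colours of $U_2$ have pressure greater than $1-\gamma$.
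\end{proof}

\begin{claim}\label{claim:survive}
If $|N(v)\setminus S|\ge d/10$, then $v$ has at least $\zeta d$ solitary colours at the end of Step 3.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:levels}(i), at most $2\zeta d+T\ell^2$ neighbours of $v$ have positive level. Hence $n\ge d/20$, and \eqref{eq:sizes} gives $|U_2|\ge d/4000$. For $0\le i\le m$, let $\Gamma_i$ be the set of light colours that are still solitary for $v$ after $R_1,\dots,R_i$ have been coloured. By Claim~\ref{claim:light}, $|\Gamma_0|\ge\gamma d/4000$.

Let $i\in[m]$ and $y\in R_i$. When $y$ is coloured, its available list is contained in $A_2(y)$, and its slack satisfies
\begin{align*}
s(y)&\ge|A_2(y)|-|N^*(y)\cap(R_1\cup\dots\cup R_i)|\\
&\ge|A_2(y)|-\big(1-(1-q)^i\big)\rho\Delta-o(\Delta)\ \ge\ \big((1-q)^i-o(1)\big)|A_2(y)|.
\end{align*}
Since $R$ was split evenly for $g_{v,a}$, every light colour $a$ satisfies
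\[\sum_{y\in N(v)\cap R_i\,:\,a\in A_2(y)}\frac1{s(y)}\le\frac{q(1-q)^{i-1}\pi_v(a)}{(1-q)^i}+o(1)\le\frac{q(1-\gamma)}{1-q}+o(1)\le q\left(1-\frac\gamma2\right).\]
Summing over $a\in\Gamma_{i-1}$ and using \ref{T1}, we obtain $|\Gamma_i|\ge(1-q+q\gamma/2)|\Gamma_{i-1}|-o(\Delta)$. As $m$ is a constant, \eqref{eq:m} now gives $|\Gamma_m|\ge5\zeta d-o(\Delta)$.

At this point, the uncoloured neighbours of $v$ outside $S$ lie in $R_{m+1}$ or have positive level. There are at most $3\zeta d+o(\Delta)$ of them, and each destroys at most one solitary colour.
\end{proof}

\begin{claim}\label{claim:large}
The vertex $v$ has at least $\zeta d/4$ witnesses in the final colouring.
\end{claim}

\begin{proof}
In every round of Step 4, we have $s_{\min}=(1-o(1))\Delta$ and $\Lambda=1+o(1)$.

Suppose first that $|N(v)\setminus S|<d/10$. Then $k\coloneqq|N(v)\cap S_1|\ge0.045d-o(\Delta)$, and at most $0.15\Delta+o(\Delta)$ neighbours of $v$ are coloured at the end of the round for $S_1$. By \ref{T3}, this round produces at most $0.15k+o(\Delta)$ repeats in $N(v)$. The number of solitary colours it creates is at least $k$ minus twice the number of repeats, and so at least $0.7k-o(\Delta)\ge\zeta d$.

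Together with Claim~\ref{claim:survive}, this shows that in all cases $v$ has at least $\zeta d$ solitary colours just before or just after $S_1$ is coloured. Each round of Step 4 colours at most $\Delta/20+o(\Delta)$ neighbours of $v$. By \ref{T1}, it destroys at most a twentieth of the current solitary colours of $v$, up to an error of $o(\Delta)$. Since $(19/20)^{20}>1/3$, the claim follows.
\end{proof}

This proves (i) with $c\coloneqq\zeta/4$, and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Theorem~\ref{thm:main} with $J=1$, and let $C_0\coloneqq\max\{1/c,\Delta_0\}$. If the minimum degree is at least $C_0h$, then $\Delta\ge\Delta_0$, and every vertex has at least $cC_0h\ge h$ witnesses.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:threshold}]
Let $j\ge1$, and take the colouring given by Theorem~\ref{thm:main} with $J=j$. Suppose that $h\le\Delta^{j/(2j+1)}/\ell^K$, and let $v$ have degree $d\ge h+2j$. If $d^{2j+1}\le\Delta^j/\ell^K$, then $v$ has at least $d-2j\ge h$ witnesses. Otherwise $d\ge h\ell^{2K/3}$, and $v$ has at least $cd\ge h$ witnesses. This gives the upper bounds in (i) and (ii).

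For (iii), a vertex of degree $d\ge h/c$ has at least $h$ witnesses by Theorem~\ref{thm:main}(i). If $h\le d\le h/c$, then by Theorem~\ref{thm:main}(ii) all but $\cO\big(\frac{h^2}{\Delta}\log\frac\Delta h+\ell^3\big)$ of its neighbours are witnesses.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Tightness of the bounds}
For fixed $h\ge2$ and infinitely many $\Delta$, the inequality $\delta_h(\Delta)\ge h+2$ follows from the construction in~\cite{DOP}. The same idea covers the whole range that we need.

\begin{prop}\label{prop:cyclic}
If $\Delta\ge50$ and $2\le h\le\Delta/5$, then $\delta_h(\Delta)\ge h+2$.
\end{prop}

\begin{proof}
Let $n\coloneqq\Delta+2$ and $k\coloneqq\lceil n/(2h)\rceil$. For $i\in[k]$, let $D_i\coloneqq\{0\}\cup\{(i-1)h+1,\dots,ih\}\subseteq\mathbb Z_n$. Start from the vertex set $\mathbb Z_n$, and for each $i\in[k]$ and $x\in\mathbb Z_n$ add a vertex with neighbourhood $x+D_i$.

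The added vertices have degree $h+1$, and the others have degree $k(h+1)\le3n/4+h+1\le\Delta$. Any two elements of $\mathbb Z_n$ lie in a common set $x+D_i$, and this set is rainbow in every $h$-conflict-free colouring. So at least $\Delta+2$ colours are needed.
\end{proof}

The other lower bounds come from a random construction.

\begin{prop}\label{prop:random}
Let $\Delta$ be large, and let $j,k,d$ be positive integers with $k\le\Delta^2$ and $\ell^2\le d\le\Delta/2$. Put $u\coloneqq d/(6k)$, and suppose that
\begin{equation}\label{eq:lower}
\pr{\mathrm{Bin}(k,u^2)<j}^{\Delta/(2d)}\le\frac1{2k},\qquad k\ge\Delta.
\end{equation}
Then there is a graph of minimum degree $d$ and maximum degree at most $\Delta$ in which every $k$-colouring leaves some vertex with at most $d-2j$ witnesses.
\end{prop}

\begin{proof}
Take a set of $n\coloneqq3k$ points, and $\lfloor n\Delta/d\rfloor$ random subsets of it, each containing each point independently with probability $u$. A subset has expected size $d/2$, and the expected number of subsets containing a given point is at most $\Delta/2$. By Chernoff's bounds and a union bound, with probability $1-o(1)$ all the subsets have size at most $d$ and each point lies in at most $\Delta$ of them.

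Every $k$-colouring of the points has $k$ disjoint monochromatic pairs. The number of these pairs contained in a random subset is distributed as $\mathrm{Bin}(k,u^2)$. By \eqref{eq:lower}, the probability that no subset contains $j$ of them is at most $(2k)^{-n}$. There are $k^n$ colourings. So we may fix the subsets so that the above size bounds hold and, for every $k$-colouring, some subset contains $j$ disjoint monochromatic pairs.

Enlarge each subset to size exactly $d$ using new points, and take the incidence graph. Finally, join each point of degree less than $d$ to all the vertices of its own new copy of $K_d$. The resulting graph has the required properties.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:threshold}]
Proposition~\ref{prop:cyclic} gives (i), and also (iii) when $h\le\sqrt\Delta$. In the remaining cases we use Proposition~\ref{prop:random} with $k\coloneqq\Delta+1$ and $d\coloneqq h+2j-1$, which yields $\delta_h(\Delta)\ge h+2j$. We only have to check \eqref{eq:lower}. Let $\mu\coloneqq ku^2=d^2/(36k)$.

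For (ii), $j\ge2$ is fixed and $\mu\le1$, so $\pr{\mathrm{Bin}(k,u^2)=j}=\Omega(\mu^j)$. The left-hand side of \eqref{eq:lower} is therefore at most
\[\exp\big(-\Omega(\Delta d^{2j-1}/k^j)\big)\le\exp\big(-\Omega(\ell^{2j-1})\big)\le\frac1{2k}.\]

For (iii) with $h\ge\sqrt\Delta$, take $j\coloneqq\lceil h^2/(100\Delta)\rceil$. Then $d\le\Delta/2$ and $j-1\le\mu/2$. By Chernoff's bound, the left-hand side of \eqref{eq:lower} is at most
\[\exp\left(-\frac{\mu\Delta}{16d}\right)\le\exp\left(-\frac{\sqrt\Delta}{600}\right)\le\frac1{2k}.\qedhere\]
\end{proof}

The computation for (ii) works for every $k\ge\Delta$ with $k^j\le\Delta h^{2j-1}/\ell^2$. So if $h=\Delta^a$ with $\frac{j-1}{2j-1}<a<\frac j{2j+1}$, then minimum degree $h+2j-1$ can force $\Delta^{1+\Omega(1)}$ colours, whereas $\Delta+1$ colours suffice at minimum degree $h+2j$.

At the other end of the range, a construction of Liu and Reed~\cite{LR2} shows that the constant $c$ in Theorem~\ref{thm:main} cannot exceed $1/e$. We made no attempt to optimise $c$, $K$ or $\Delta_0$.

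\subsection{Open problems}
The two bounds on $\delta_h(\Delta)-h$ in Theorem~\ref{thm:threshold}(iii) differ by a factor of order $\log(\Delta/h)$ when $h\ge\sqrt\Delta\log\Delta$. This factor counts the rounds of Step 3 in which repeats are estimated separately, and we expect that it can be removed.

Our proof samples uniformly random list colourings with little slack, so it does not directly give a polynomial-time algorithm. It would be interesting to make Theorem~\ref{thm:patterns} constructive.

Finally, we used in an essential way that all lists have size $\Delta+1$. Kashima, \v{S}krekovski and Xu~\cite{KSX} conjecture that lists of size $\deg(v)+\cO(1)$ suffice when $h=1$, and our method does not settle this.

\end{document}
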